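\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\alphabar}{\overline{\alpha}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\baselineskip=17pt

\title[Approximation by conjugate algebraic numbers]
{A short proof of Alain's theorem \\ on simultaneous approximation \\
by conjugate algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
G.~Alain showed that every irrational real number is approximated with
exponent $2/n$ by all conjugates of algebraic numbers of degree $n$,
and by $n$ of the conjugates of algebraic integers of degree $n+1$.
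We give a short proof. The algebraic numbers come from an explicit
formula, and the algebraic integers from polynomials whose
irreducibility is forced by the position of their roots.
\end{abstract}

\maketitle

\section{Introduction}

How well can a real number be approximated by algebraic numbers of
bounded degree? This question was studied by E.~Wirsing \cite{Wi}, and
its analogue for algebraic integers by H.~Davenport and W.~M.~Schmidt
\cite{DS}. Later, Y.~Bugeaud and O.~Teuli\'e \cite{BT} showed how to
prescribe the exact degree of the approximations, and D.~Roy and
M.~Waldschmidt \cite{RW} obtained approximations by several conjugates
at once. In 2007, G.~Alain \cite{Al} treated the extreme case where
all conjugates, or all but one, take part. Write $H(P)$ for the
maximum of the absolute values of the coefficients of a polynomial
$P$. For an algebraic number $\alpha$ with minimal polynomial $P$ over
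$\Z$, put $H(\alpha)=H(P)$. Alain's main result is the following.

\begin{theoremA}
For each irrational real number $\xi$ and each integer $n\ge1$, there
are constants $c_1,c_2>0$, depending only on $\xi$ and $n$, such that
\begin{itemize}
\item[(i)] infinitely many algebraic numbers $\alpha$ of degree $n$
satisfy
\begin{equation}\label{eq:A1}
 |\xi-\alphabar|\le c_1H(\alpha)^{-2/n}
 \quad\text{for every conjugate $\alphabar$ of $\alpha$;}
\end{equation}
\item[(ii)] infinitely many algebraic integers $\alpha$ of degree
$n+1$ satisfy
\begin{equation}\label{eq:A2}
 |\xi-\alphabar|\le c_2H(\alpha)^{-2/n}
 \quad\text{for every conjugate $\alphabar\neq\alpha$ of $\alpha$.}
\end{equation}
\end{itemize}
\end{theoremA}

He also showed that the size of $H(\alpha)$ can be prescribed when
$\xi$ is \emph{badly approximable}, that is, when some $c>0$ satisfies
$|q\xi-p|\ge c/q$ for all integers $p$ and $q\ge1$.

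\begin{theoremB}
If $\xi$ is badly approximable and $n\ge1$, then there are constants
$c_1,\dots,c_4>0$, depending only on $\xi$ and $n$, such that the
following holds for every real $X\ge1$. Some algebraic number of
degree $n$ satisfies \eqref{eq:A1}, some algebraic integer of degree
$n+1$ satisfies \eqref{eq:A2}, and both have height between $c_3X$ and
$c_4X$.
\end{theoremB}

The proof in \cite{Al} has three steps. First, two consecutive
convergents of $\xi$ provide a basis of the lattice of integer
polynomials of degree at most $n$, with bounds for all derivatives at
$\xi$. Next, a real polynomial is rounded in this basis, subject to
congruences modulo $4$ which make Eisenstein's criterion applicable.
Finally, a comparison of heights with Mahler measures converts bounds
for derivatives into bounds for roots. (The abstract of Alain's thesis
\cite{Al2} announces two proofs. We have not been able to consult its
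text, so our comparison is with the published proof.)

Here we work around a single fraction $p/q$, with the linear
polynomials $L=qT-p$ and $M=sT-r$, where $ps-qr=1$. Part (i) needs
none of the three steps: any root of $2^{n+1}L^n-M^n$ will do. For
part (ii), we adjust the coefficients of a monic polynomial one at a
time, until one term dominates on the circle $|T-p/q|=q^{-2}$. The
polynomial then has $n$ roots inside this circle, and this alone makes
it irreducible. Thus the estimates for a lattice basis, the
congruences and the Mahler measures all disappear, as do continued
fractions. We rely only on Dirichlet's approximation theorem,
Rouch\'e's theorem, Gauss's lemma and the irreducibility of $T^n-2$.

Several ingredients are borrowed. The products $L^jM^{n-j}$, and their
use in rounding a real polynomial, come from \cite{Al}, which follows
\cite{DS}. Our numbers for part (i) are images of a fixed algebraic
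number under $\mathrm{GL}_2(\Z)$, a device used by J.-H.~Evertse
\cite[\S2]{Ev} to produce close conjugates. Successive rounding
followed by Rouch\'e's theorem is familiar from the theorem of
M.~Fekete and G.~Szeg\H{o} \cite{FS}. The irreducibility argument
adapts the usual proof of O.~Perron's criterion \cite{Pe}. A
qualitative forerunner of part (ii) is due to Th.~Motzkin \cite{Mo}.

Section 2 recalls why the exponent $2/n$ is sharp, and is not used
afterwards. The polynomials are constructed in Section 3, and both
theorems are deduced in Section 4. The constants implied by $\ll$,
$\gg$ and $\asymp$ may depend on $\xi$ and $n$, but on nothing else.

\section{Optimality of the exponent}

The two arguments of this section are those of \cite[\S2]{Al}.

Suppose that $\alpha$ has degree $n\ge2$ and that all its conjugates
lie within distance $\delta$ of $\xi$. Its discriminant is a non-zero
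integer of absolute value at most
$H(\alpha)^{2n-2}(2\delta)^{n(n-1)}$, whence
$\delta\ge\frac12H(\alpha)^{-2/n}$. So, for $n\ge2$, the exponent in
\eqref{eq:A1} is sharp for every $\xi$. For $n=1$, it is sharp for
badly approximable $\xi$, by definition.

Now let $\xi$ be quadratic, with minimal polynomial $F\in\Z[T]$. Let
$\alpha$ be an algebraic integer of degree $n+1$ with $F(\alpha)\ne0$,
whose other conjugates lie within distance $\delta\le1$ of $\xi$.
Since $|\alpha|\le1+H(\alpha)$, the norm of $F(\alpha)$ is a non-zero
integer of absolute value $\ll H(\alpha)^2\delta^n$. Hence
$\delta\gg H(\alpha)^{-2/n}$, and the exponent in \eqref{eq:A2} is
sharp for such $\xi$.

\section{Construction of two polynomials}

In this section, $p/q$ is any fraction in lowest terms with $q\ge2$
and $|\xi-p/q|\le1$. The last condition serves only to bound $|p/q|$
in the height estimates. Choose integers $r,s$ with $ps-qr=1$ and
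$0\le s<q$, and put
\[
 L=qT-p,\qquad M=sT-r,\qquad Z=qL=q^2(T-p/q).
\]
Then
\begin{equation}\label{eq:bezout}
 qM-sL=1.
\end{equation}
We want polynomials with $n$ roots in the disc
\[
 \cD=\{t\in\C : |t-p/q|<q^{-2}\}=\{t\in\C : |Z(t)|<1\}.
\]

\begin{proposition}\label{prop:P}
The polynomial $P=2^{n+1}L^n-M^n$ has degree $n$ and is irreducible in
$\Z[T]$. All its roots lie in $\cD$, and $H(P)\asymp q^n$.
\end{proposition}

\begin{proof}
The coefficient of $T^n$ in $P$ is $2^{n+1}q^n-s^n\ge q^n$, and the
coefficients of $L$ and $M$ are $\ll q$. So $P$ has degree $n$ and
$H(P)\asymp q^n$. Its coefficients are coprime, because
$q^nP(p/q)=-1$.

Let $\alpha$ be a root of $P$. Then $L(\alpha)\neq0$, since $L$ and
$M$ have no common root, and $\beta=M(\alpha)/L(\alpha)$ satisfies
$(\beta/2)^n=2$. Thus $\Q(\alpha)$ contains a number of degree $n$,
and so $P$ is irreducible. Finally, $|\beta|>2$, so \eqref{eq:bezout}
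gives
\[
 1=|q\beta-s|\,|L(\alpha)|>q\,|L(\alpha)|=|Z(\alpha)|. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Q}
Some monic irreducible polynomial $Q\in\Z[T]$ of degree $n+1$ has
exactly $n$ roots in $\cD$ and satisfies $H(Q)\asymp q^n$.
\end{proposition}

\begin{proof}
Every monic $Q\in\Z[T]$ of degree $n+1$ can be written uniquely as
\begin{equation}\label{eq:Q}
 Q=(T-p/q)^{n+1}+q^{-n}(a_0+a_1Z+\dots+a_nZ^n)
\end{equation}
with $a_0,\dots,a_n\in\Q$. By \eqref{eq:bezout}, we have
\[
 L^jM^{n-j}=q^{-n}Z^j(1+sZ/q)^{n-j}\qquad(0\le j\le n).
\]
So adding $mL^jM^{n-j}$ to $Q$, with $m\in\Z$, adds $m$ to $a_j$ and
leaves $a_0,\dots,a_{j-1}$ unchanged. Starting from $T^{n+1}$ and
doing this for $j=0,1,\dots,n$ in turn, we reach a monic $Q\in\Z[T]$
of degree $n+1$ with
\[
 0\le a_0,\dots,a_{n-1}<1\qquad\text{and}\qquad n+1\le a_n<n+2.
\]
The polynomial $Q(T+p/q)=T^{n+1}+\sum_{j=0}^n a_jq^{2j-n}T^j$ has
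height $a_nq^n$. By the binomial formula, translating the variable by
$\pm p/q$ multiplies the height by a factor $\ll1$. Hence
$H(Q)\asymp q^n$.

On the boundary of $\cD$ we have $|Z|=1$, and therefore
\[
 |q^nQ-a_nZ^n|\le q^{-n-2}+n<a_n=|a_nZ^n|.
\]
By Rouch\'e's theorem, $Q$ has as many roots in $\cD$ as $Z^n$, namely
$n$, counted with multiplicity.

Suppose that $Q$ is reducible. Only one of its roots lies outside
$\cD$. So, by Gauss's lemma, it has a monic factor $G\in\Z[T]$ of
degree $d\ge1$ with all its roots in $\cD$. The integer $q^dG(p/q)$
then has absolute value less than $q^dq^{-2d}<1$, and so it is zero.
This is impossible, because the rational roots of a monic polynomial
in $\Z[T]$ are integers, whereas $p/q\notin\Z$.
\end{proof}

\section{Proof of Theorems A and B}

By Dirichlet's theorem \cite[Chapter I, Theorem 1A]{Sc}, for each real
$N>1$ there are integers $p,q$, which we may take coprime, with
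\begin{equation}\label{eq:dirichlet}
 1\le q<N\qquad\text{and}\qquad|q\xi-p|\le1/N.
\end{equation}
Then $|\xi-p/q|<q^{-2}$. If $q\ge2$, Section 3 applies, and every
point of $\cD$ is within distance $2q^{-2}$ of $\xi$. For part (i),
let $\alpha$ be a root of the polynomial $P$ of
Proposition~\ref{prop:P}. For part (ii), let $\alpha$ be the root
outside $\cD$ of the polynomial $Q$ of Proposition~\ref{prop:Q}. Then
$\alpha$ is an algebraic number of degree $n$ in the first case, and
an algebraic integer of degree $n+1$ in the second. In both cases,
\[
 H(\alpha)\asymp q^n\qquad\text{and}\qquad
 |\xi-\alphabar|<2q^{-2}\ll H(\alpha)^{-2/n}
\]
for the $n$ conjugates $\alphabar$ which occur in \eqref{eq:A1} or
\eqref{eq:A2}, respectively.

Since $\xi$ is irrational, \eqref{eq:dirichlet} forces $q\to\infty$ as
$N\to\infty$. Then $H(\alpha)\to\infty$, so we obtain infinitely many
numbers $\alpha$ of each kind. This proves Theorem A.

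Let $\xi$ be badly approximable, with a constant $c$ which we may take
at most $1$. Given $X\ge1$, choose $N=2X^{1/n}/c$. From
$c/q\le|q\xi-p|\le1/N$ we get
\[
 2\le 2X^{1/n}\le q<2X^{1/n}/c.
\]
Hence both numbers $\alpha$ above satisfy
$H(\alpha)\asymp q^n\asymp X$. This proves Theorem B. \qed

\begin{remark}
The constants $c_1$ and $c_2$ can be taken independent of $n$. Put
$K=2+|\xi|$. The sum of the absolute values of the coefficients is a
submultiplicative norm on $\R[T]$, and its value at $Z$ is at most
$Kq^2$. From $q^nP=2^{n+1}Z^n-(1+sZ/q)^n$ and from \eqref{eq:Q}, we
obtain
\begin{align*}
 H(P)&\le3(2Kq)^n\le(6Kq)^n,\\
 H(Q)&\le K^{n+1}+(2n+2)(Kq)^n\le(5K^2q)^n.
\end{align*}
Thus both theorems hold with $c_1=72K^2$ and $c_2=50K^4$.
\end{remark}

\end{document}
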